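\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\Dt}{\widetilde{D}}
\newcommand{\Pt}{\widetilde{\Pi}}
\newcommand{\ha}{\widehat{a}}
\newcommand{\hth}{\widehat{\theta}}
\newcommand{\mub}{\bar{\mu}}
\newcommand{\ones}{\mathbf{1}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\TV}{TV}
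\DeclareMathOperator{\MSE}{MSE}
\DeclareMathOperator{\vect}{vec}
\DeclareMathOperator{\crs}{cr}

\title{Total variation penalized learning of a network of linear dynamical systems: an oracle inequality as soon as $mT\gtrsim d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Each of the $m$ nodes of a connected graph carries a linear dynamical system in $\R^d$, observed for $T$ steps. Donnat, Klopp and Tyagi bounded the error of total variation penalized least squares under three conditions which tie $T$ to the graph and to the variation of the unknown matrices. We prove that, up to constants depending only on the gain of the systems, all three can be replaced by $mT\gtrsim d+\log(1/\delta)$, where $\delta$ is the failure probability. This condition is necessary. The bound thus holds for the unmodified estimator on every connected graph, for any number of jumps, and even for $T=1$. We also allow much smaller penalties, which improves the rates. Finally, we show that the oracle inequality can fail when the penalty is below a dimension-dependent threshold, and we determine the worst-case threshold to be $\sqrt d/m$ up to logarithmic factors.
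\end{abstract}

\section{Introduction}
A linear dynamical system (LDS) is a recursion $x_{t+1}=A^*x_t+\eta_{t+1}$ in $\R^d$, driven by independent noise. The finite-sample theory of estimating $A^*$ from $T$ transitions is well developed \cite{Sim18,SR19,JP20}. For a stable system, least squares attains the optimal rate with probability $1-\delta$ once $T\gtrsim d+\log(1/\delta)$. Many short trajectories of the same system can take the place of one long trajectory \cite{TFS22}. We show that the total number of transitions is still the relevant sample size when the trajectories come from different systems, coupled only through a total variation penalty.

\subsection{Learning multiple LDSs via total variation (TV) penalization}
Let $G=([m],\calE)$ be a connected graph with $m\ge2$. Node $l$ generates the states
\begin{equation}\label{eq:model}
x_{l,t+1}=A_l^*x_{l,t}+\eta_{l,t+1},\qquad t=0,\dots,T,\quad x_{l,0}=0,
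\end{equation}
with i.i.d.\ $\eta_{l,t}\sim\mathcal N(0,I_d)$. Donnat, Klopp and Tyagi \cite{DKT} studied the minimizers $(\widehat A_l)_{l=1}^m$ of
\begin{equation}\label{eq:est}
\frac1{2m}\sum_{l=1}^m\sum_{t=1}^T\norm{x_{l,t+1}-A_lx_{l,t}}_2^2+\lambda\sum_{\{l,l'\}\in\calE}\norm{A_l-A_{l'}}_{1,1}.
\end{equation}
We write $\tau:=m\lambda$ throughout. In the notation of Section~\ref{sec:setup}, their Theorem~1 states that if $\tau\ge2\max\{F_1,F_2\}$, for two explicit noise levels $F_1,F_2$, then with high probability
\begin{equation}\label{eq:DKT}
\norm{\ha-a^*}_2\le\frac{2\tau}{T}\Big(1+3\frac{\sqrt{|\calS|}}{\kappa_\calS}\Big)+\sqrt{\frac{8\tau}{T}\norm{(\Dt a^*)_{\calS^c}}_1}+r .
\end{equation}
The set $\calS$ and the scale $r>0$ must satisfy three conditions, which secure a restricted eigenvalue (RE) property. The first alone forces
\begin{equation}\label{eq:DKTcond}
T\gtrsim(\mu')^2\Big(1+\frac{\sqrt{|\calS|}}{\kappa_\calS}+\frac1r\norm{(\Dt a^*)_{\calS^c}}_1\Big)^2\log(d^2|\calE|),
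\end{equation}
where $\mu'$ is the largest row norm of the pseudoinverse $D^\dagger$ of the incidence matrix. Since $1-1/m=(D^\dagger D)_{ll}\le\mu'\sqrt{\deg(l)}$, a single node of bounded degree rules out constant $T$. On a grid, $T$ must also grow with the number of jumps. The third condition involves a further quantity $\Delta_G$, the dispersion of the controllability Gramians.

\paragraph{Contributions.} We remove these conditions without changing the estimator.
\begin{itemize}
\item Theorem~\ref{thm:main} is an oracle inequality, simultaneous in $\lambda$ and $\calS$, which assumes only $mT\gtrsim d+\log(1/\delta)$. It gives \eqref{eq:DKT} with $r=0$, up to a constant depending on the gain $\beta$ of the systems (Corollary~\ref{cor:DKT}). Neither $\mu'$ nor $\Delta_G$ appears. This answers the question in \cite[Section 2.3]{DKT} of whether $\mu'$ is intrinsic to the problem.
\item Smaller penalties are allowed, and they give better rates. Fix $d$ and $T$, and let $V$ be the total variation of the system matrices. The estimator is consistent on every connected graph if $V=o(m/\log^2m)$, and on the complete graph if $V=o(m^2/\log m)$.
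\item For growing $d$, the oracle inequality holds with a dimension-free constant once $\tau$ exceeds $\sqrt d$ and $mT$ exceeds $d$, each by logarithmic factors. Theorem~\ref{thm:lower} shows that it can fail for $\tau\ll\sqrt d$, even when the penalty dominates the noise.
\item No RE property is available in this generality, because for $T<d$ the design has null vectors supported on a single node. We instead bound the design from below on the whole space, up to a \emph{weighted} total variation. We then use the optimality conditions of \eqref{eq:est} to control this weighted variation at the estimator.
\end{itemize}

\subsection{Related work}
To our knowledge, \cite{DKT} contains the strongest previous guarantee for \eqref{eq:est}. Tyagi \cite{Tya24} treats \eqref{eq:model} under a bound on the quadratic variation. The penalized estimator there needs trajectories long enough to identify each system, and a subspace estimator allows $T=2$ when the Laplacian eigenvectors are delocalized. A single LDS under convex constraints is studied in \cite{TE23,RTW26}.

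For regression with graph penalties, \cite{Li18,TWD22} establish RE properties for designs with i.i.d.\ rows. Jung and Tran \cite{JT19} assume a network compatibility condition. Richards, Negahban and Rebeschini \cite{RNR21} need a sample size at each node that grows with the sparsity of the differences. In TV denoising the design is the identity and no such issue arises. Our bound has the form of the denoising inequality of H\"utter and Rigollet \cite{HR16}, in the well-specified case.

The proof borrows several ideas. Depth-first orderings were used for TV denoising on general graphs in \cite{PSST18}. Lemma~\ref{lem:ordered} combines Maurey's empirical method \cite{Pis81} (applied to RE bounds in \cite{RZ13,Oli16}), a weighted union bound as in \cite{BC91}, and a conditional Laplace transform as in \cite{Zie22}. Testing an equation against a power of its solution is Moser's device from elliptic regularity \cite{Mos60}. The main new ingredients are Lemmas~\ref{lem:lower} and~\ref{lem:edge}, which make this device work for a singular design and an entrywise penalty.

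\section{Problem setup and results}\label{sec:setup}
\subsection{Notation}
For a matrix, $\norm{\cdot}_2$, $\norm{\cdot}_F$ and $\norm{\cdot}_{1,1}$ are the spectral, Frobenius and entrywise $\ell_1$ norms. Canonical basis vectors are written $e_j$. The letters $c,C$ denote positive absolute constants which may change between occurrences, while numbered constants are fixed. We write $a\lesssim b$ for $a\le Cb$. Given $\delta\in(0,1/2)$, we put
\[
L:=\log(edm/\delta)\ge2 .
\]

\subsection{Setup and preliminaries}
Let $X_l=[x_{l,1}\cdots x_{l,T}]$ and $Q=\operatorname{blkdiag}(X_l^\top\otimes I_d)_{l=1}^m$. Stack the vectors $\vect(A_l^*)$ into $a^*$. Stack the states $x_{l,t+1}$ and the noises $\eta_{l,t+1}$, $t\in[T]$, into $\widetilde x$ and $\eta$, so that $\widetilde x=Qa^*+\eta$. Let $D\in\R^{|\calE|\times m}$ be an incidence matrix of $G$ and $\Dt=D\otimes I_{d^2}$. Then \eqref{eq:est} amounts to
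\begin{equation}\label{eq:vec}
\ha\in\operatorname*{argmin}_a\Big\{\tfrac12\norm{\widetilde x-Qa}_2^2+\tau\norm{\Dt a}_1\Big\}.
\end{equation}
The minimizer need not be unique, and our results hold for all minimizers. We put $\MSE=\norm{\ha-a^*}_2^2/m$ and $\Pt=I-\Dt^\dagger\Dt=(\ones\ones^\top/m)\otimes I_{d^2}$.

Let $\widetilde A^*_l$ be the block lower triangular matrix with blocks $(A_l^*)^{t-s}$, $1\le s\le t\le T$. The \emph{gain} is
\[
\beta:=\max_l\max\{\norm{\widetilde A_l^*}_2,\norm{A_l^*}_2\}\ge1 .
\]
For $T\ge2$ this is the parameter $\beta$ of \cite{DKT}. The vectors $\vect(X_l)$ are independent centered Gaussians with covariances $\widetilde A^*_l(\widetilde A^*_l)^\top\preceq\beta^2I$. If all $\norm{A_l^*}_2\le\rho$, then $\beta\le(1+\rho)^T$, and $\beta\le(1-\rho)^{-1}$ when $\rho<1$.

The noise enters through $\Xi(\tau)$, the smallest number $\Xi\ge0$ such that
\begin{equation}\label{eq:Xi}
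\ip{Q^\top\eta}{h}\le\Xi\norm{h}_2+\tfrac\tau2\norm{\Dt h}_1\qquad\text{for all }h .
\end{equation}
Writing $h=\Pt h+\Dt^\dagger\Dt h$ shows that
\begin{equation}\label{eq:split}
\Xi(\tau)\le\norm{\Pt Q^\top\eta}_2\qquad\text{if }\tau\ge2\norm{(\Dt^\dagger)^\top Q^\top\eta}_\infty .
\end{equation}

\subsection{Graph--geometry parameters}
Following \cite{HR16,DKT}, the inverse scaling factor and the compatibility factor of $\calS\subseteq[|\calE|d^2]$ are
\[
\mu:=\max_j\norm{D^\dagger e_j}_2,\qquad
\kappa_\calS:=\inf_h\frac{\sqrt{|\calS|}\,\norm{h}_2}{\norm{(\Dt h)_\calS}_1},\qquad\kappa_\emptyset:=1 .
\]
Put $\mub:=\min\{\mu,1\}$. Given a pseudometric on $[m]$, the \emph{length} of an ordering of the nodes is the sum of the distances between consecutive nodes.

\begin{proposition}[Tours]\label{prop:tours}
There is a family of at most $m$ orderings of $[m]$, called tours, with the following property. For every pseudometric $\omega$ on $[m]$, each tour has length at most $2\sum_{\{l,l'\}\in\calE}\omega(l,l')$, and some tour has length at most $10\mub\sum_{\{l,l'\}\in\calE}\omega(l,l')$.
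\end{proposition}
\begin{proof}
If $\emptyset\ne U\subsetneq[m]$ has edge boundary $\partial U$, then
\begin{equation}\label{eq:cut}
\sqrt{|U|(1-|U|/m)}=\norm{D^\dagger D\ones_U}_2\le\mu|\partial U| .
\end{equation}
So the edge connectivity $k$ of $G$ is at least $1/(\sqrt2\mu)$. A $2j$-edge-connected graph has $j$ edge-disjoint spanning trees \cite{NW61,Tut61}. Hence $G$ has $\nu=\max\{1,\lfloor k/2\rfloor\}\ge k/3$ such trees, with $\nu\le m$ and $1/\nu\le5\mub$. Take a depth-first ordering of each tree. The search crosses each tree edge twice, so the length of the ordering is at most twice the total distance along the tree edges. Averaging over the trees gives the second claim.
\end{proof}

\subsection{Main results}
Define two penalty levels,
\[
\tau_1:=\mub\Big(d^{3/2}\sqrt{\log(ed)}+L\Big)+\mu\sqrt{TL\min\{d,L\}},\qquad
\tau_2:=\mub\sqrt d\,L^2\log(ed).
\]

\begin{theorem}\label{thm:main}
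There is an absolute constant $C$ such that the following holds for every connected graph, all $d,T\ge1$ and all system matrices. Suppose that
\begin{equation}\label{eq:size}
mT\ge C\beta^2\big(d+\log(1/\delta)\big).
\end{equation}
Let $\tau_*=\min\{\tau_1,\tau_2\}$ if $mT\ge C\beta^2dL\log(ed)$, and $\tau_*=\tau_1$ otherwise. With probability at least $1-\delta$, for every $\tau>0$, every minimizer $\ha$ and every $\calS\subseteq[|\calE|d^2]$,
\begin{equation}\label{eq:main}
\norm{\ha-a^*}_2\le C\Big(1+\frac{\beta^5\tau_*}{\tau}\Big)^2
\Bigg[\frac{\Xi(\tau)}{T}+\frac{\tau}{T}\frac{\sqrt{|\calS|}}{\kappa_\calS}+\sqrt{\frac\tau T\norm{(\Dt a^*)_{\calS^c}}_1}\Bigg].
\end{equation}
On the same event,
\begin{align}
\Xi(\tau)&\le C\beta\sqrt{Td\,(d+\log(1/\delta))}&&\text{if }\tau\ge C\beta\mu\sqrt{L(T+L)},\label{eq:Xi1}\\
\Xi(\tau)&\le C\beta d\sqrt{TL}\,\big(1+\beta\sqrt{mTL}/\tau\big)&&\text{if }\tau\ge C\beta L.\label{eq:Xi2}
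\end{align}
\end{theorem}

The proof is in Section~\ref{sec:proof}. We first apply the theorem with the penalty of \cite{DKT}. Lemmas 1 and 2 there involve no sample-size condition. They state that, for $\delta$ below an absolute constant, $\norm{\Pt Q^\top\eta}_2\le F_1$ and $\norm{(\Dt^\dagger)^\top Q^\top\eta}_\infty\le F_2$ with probability at least $1-4\delta$. Since the Gramians dominate $I_d$, the definitions of $F_1,F_2$ in those lemmas give
\begin{equation}\label{eq:F}
F_1\gtrsim d^{3/2}\sqrt{T\log(ed)},\qquad F_2\gtrsim\mu\sqrt T\,L .
\end{equation}

\begin{corollary}[The bound of \cite{DKT} without its three conditions]\label{cor:DKT}
Assume \eqref{eq:size}, with $\delta$ as above, and let $\lambda\ge\frac2m\max\{F_1,F_2\}$. With probability at least $1-5\delta$, for all $\calS$,
\[
\norm{\ha-a^*}_2\le C\beta^{10}\Bigg[\frac{m\lambda}{T}\Big(1+\frac{\sqrt{|\calS|}}{\kappa_\calS}\Big)+\sqrt{\frac{m\lambda}{T}\norm{(\Dt a^*)_{\calS^c}}_1}\Bigg].
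\]
If $\lambda\ge\frac{2\beta^5}m\max\{F_1,F_2\}$, the factor $\beta^{10}$ can be dropped.
\end{corollary}
\begin{proof}
By \eqref{eq:F}, $\tau_1\lesssim\max\{F_1,F_2\}$. By \eqref{eq:split}, $\Xi(\tau)\le F_1\le\tau$. Now apply \eqref{eq:main}.
\end{proof}

We have not optimized the powers of $\beta$. Where the conditions of \cite{DKT} hold and $\beta$ is large, \eqref{eq:DKT} has the better constant.

\begin{remark}[The sample size is necessary]
If $mT<d$, some nonzero vector is orthogonal to all regressors. Adding a multiple of it to the first row of every $\widehat A_l$ does not change \eqref{eq:est}, so the set of minimizers is unbounded.

The term $\log(1/\delta)$ is needed too. Take $d=T=1$, $a^*=0$ and $\epsilon$ small. With probability at least $(c\epsilon)^m$, all $x_{l,1}$ lie in $[\epsilon,2\epsilon]$ and all $x_{l,2}$ lie in $[1,2]$. Then every $\ha_l\ge1/(2\epsilon)$, since otherwise truncating from below would decrease the objective. For $\delta=(c\epsilon)^m/2$ and large $\tau$, \eqref{eq:main} and \eqref{eq:Xi1} would instead give $\MSE\lesssim\log(1/\epsilon)$.
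\end{remark}

Put $V=\norm{\Dt a^*}_1$, $\calS_*=\operatorname{supp}(\Dt a^*)$ and $s=|\calS_*|$. Taking $\calS=\emptyset$ or $\calS=\calS_*$ in Theorem~\ref{thm:main} gives the following.

\begin{corollary}[Bounded gain]\label{cor:rates}
Assume \eqref{eq:size}, and let the constants in $\lesssim$ depend on $\beta$. With probability at least $1-\delta$, the following statements hold.
\begin{enumerate}
\item[(i)] If $\tau\ge\max\{C\beta\mu\sqrt{L(T+L)},\tau_*\}$, then
\[
\MSE\lesssim\frac{d(d+\log(1/\delta))}{mT}+\min\Big\{\frac{\tau V}{mT},\ \frac{\tau^2s}{mT^2\kappa_{\calS_*}^2}\Big\}.
\]
\item[(ii)] If $mT\ge C\beta^2dL\log(ed)$ and $\tau\ge C\beta\sqrt dL^2\log(ed)$, then
\[
\MSE\lesssim\frac{d^2L}{mT}+\frac{d^2L^2}{\tau^2}+\frac{\tau V}{mT}.
\]
\end{enumerate}
\end{corollary}

For fixed $\delta$, the first term in (i) is the parametric rate $d^2/(mT)$. Its counterpart in \eqref{eq:DKT} is at least of order $d^3/(mT)$. In the examples below, $d$, $\beta$ and $T\ge1$ are fixed and $\delta=1/m$, so that (i) allows $\tau\asymp\mu\log m$. The bounds on $\mu$ and $\kappa_\calS$ are from \cite[Table 1]{DKT}.

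\begin{example}[Complete graph]
Here $\mu\lesssim1/m$, so $\MSE\lesssim(1+V/m)\log m/m$. This tends to zero if $V=o(m^2/\log m)$. With $\calS=\emptyset$, the bound \eqref{eq:DKT} needs at least $V=o(m)$, whatever $r$ is.
\end{example}

\begin{example}[Star and 2D grid]
On the star, $\MSE\lesssim(1+V)\log m/m$. On the grid,
\[
\MSE\lesssim\frac{\log m+\min\{V\log^{3/2}m,\ s\log^3m\}}{m}.
\]
On both graphs, \eqref{eq:DKTcond} fails for large $m$.
\end{example}

\begin{example}[Any connected graph]
By (ii), the choice $\tau\asymp\log^2m$ is consistent whenever $V=o(m/\log^2m)$. In this range, optimizing $\tau$ gives $\MSE\lesssim\log m/m+(V\log m/m)^{2/3}$. The range is sharp up to logarithms, since on a path $V\asymp m$ allows unrelated systems at all nodes.
\end{example}

In denoising, it suffices for the penalty to dominate the noise. One might therefore expect \eqref{eq:main} to hold without its prefactor whenever $\tau$ is as in \eqref{eq:Xi1}. This is false.

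\begin{theorem}[A threshold of order $\sqrt d$ is necessary]\label{thm:lower}
Let $T=1$ and $d=256^p$, with $p$ a large enough integer. There are a connected graph with $d^7\le m\le d^8$ and $d^{0.46}\le\mu\le d^{0.47}$, and matrices with $\norm{A_l^*}_2\le1/2$ and $V\ge d^4$, for which the following holds with probability at least $1/2$. For every $\tau\in[\mu,\sqrt d]$, every minimizer satisfies
\[
\norm{\ha-a^*}_2^2\ge c\sqrt d\,V .
\]
\end{theorem}

The proof is in Appendix~\ref{app:lower}. In this instance $\beta=1$. For $\delta=1/4$, $\calS=\emptyset$ and $\tau\ge C\mu L$, the square of the bracket in \eqref{eq:main} is $O(d^2+\tau V)=O(\tau V)$. So \eqref{eq:main} can hold with a bounded prefactor only if $\tau\gtrsim\sqrt d$. Theorem~\ref{thm:main} gives a bounded prefactor for $\tau\ge\tau_2\asymp\sqrt d\log^3d$.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
Problem \eqref{eq:vec} splits into $d$ problems, one for each row of the matrices. A \emph{field} is a family $u=(u_l)_{l=1}^m$ of vectors in $\R^d$. For $U\subseteq[m]$, write
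\[
\norm{u}^2=\sum_l\norm{u_l}_2^2,\qquad\norm{u}_{X,U}^2=\sum_{l\in U}\norm{X_l^\top u_l}_2^2,\qquad\TV(u)=\sum_{\{l,l'\}\in\calE}\norm{u_l-u_{l'}}_1,
\]
and $\norm{u}_X=\norm{u}_{X,[m]}$. For a given row $i$, let $\theta^*$ and $\hth$ be the fields formed by the $i$th rows of the $A_l^*$ and of the $\widehat A_l$. Let $\epsilon_l=((\eta_{l,t+1})_i)_{t=1}^T$ and $y_l=X_l^\top\theta_l^*+\epsilon_l$. Then $\norm{\theta_l^*}_2\le\beta$, and $\hth$ minimizes
\begin{equation}\label{eq:row}
J(\theta)=\tfrac12\sum_l\norm{y_l-X_l^\top\theta_l}_2^2+\tau\TV(\theta).
\end{equation}

\paragraph{A weighted total variation.} For $\theta,v\in\R^d$, let
\[
\psi(\theta,v):=\sum_{k=1}^d|\theta_k||v_k|+\Big(\frac{\norm{\theta}_2}{\sqrt d}+\frac{\norm{\theta}_1}{L}\Big)\norm{v}_1\ \le\ 3\norm{\theta}_1\norm{v}_1 .
\]
Let $\varrho(a,b)$ be the infimum of $\int_0^1\psi(\gamma,\gamma')$ over Lipschitz curves $\gamma$ from $a$ to $b$. This is a pseudometric on $\R^d$. We put
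\[
W(u):=\sum_{\{l,l'\}\in\calE}\varrho(u_l,u_{l'}).
\]
We will use the bounds
\begin{gather}
\varrho(a,b)\le3\max\{\norm{a}_1,\norm{b}_1\}\norm{a-b}_1,\label{eq:r0}\\
\big|\norm{a}_2^2-\norm{b}_2^2\big|\le2\varrho(a,b),\qquad\big|\norm{a}_1^2-\norm{b}_1^2\big|\le2L\varrho(a,b),\label{eq:r1}\\
\norm{a}_2\norm{a-b}_1\le6\sqrt d\,\varrho(a,b),\qquad\norm{a}_1\norm{a-b}_1\le6L\varrho(a,b).\label{eq:r2}
\end{gather}
The straight segment gives \eqref{eq:r0}. Differentiating the squared norms along a curve gives \eqref{eq:r1}. For the first bound in \eqref{eq:r2}, we may assume $\norm{a}_2\ge\norm{b}_2$. If $\norm{\gamma}_2\ge\norm{a}_2/2$ along the whole curve, the integral is at least $\norm{a}_2\norm{a-b}_1/(2\sqrt d)$. Otherwise, by \eqref{eq:r1}, it is at least $\frac38\norm{a}_2^2\ge\frac3{16}\norm{a}_2\norm{a-b}_1/\sqrt d$. The second bound follows in the same way with the $\ell_1$ norm.

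The next three lemmas assume the hypotheses of Theorem~\ref{thm:main}. Note that \eqref{eq:size} gives $L\le d+\log(1/\delta)+m\le2mT$.

\begin{lemma}[Noise]\label{lem:noise}
With probability at least $1-\delta/3$, \eqref{eq:Xi1} and \eqref{eq:Xi2} hold for all $\tau$.
\end{lemma}

\begin{lemma}[Lower bound on the design]\label{lem:lower}
There is a constant $C_2\ge1$ such that, with probability at least $1-\delta/3$, every field $u$ satisfies
\begin{equation}\label{eq:lower}
T\norm{u}^2\le C_2\norm{u}_X^2+\Lambda W(u),\qquad\Lambda:=C_2\beta^3\tau_*/\sqrt d .
\end{equation}
\end{lemma}

\begin{lemma}[Responses]\label{lem:resp}
Let $\zeta_l=\norm{X_l^\top\theta_l^*}_2^2+\norm{\epsilon_l}_2^2$. There is a constant $C_3\ge1$ such that, with probability at least $1-\delta/3$, for every row and every $f\in[0,\infty)^m$,
\begin{equation}\label{eq:resp}
\sum_l\zeta_lf_l\le B^2\Big(T\sum_lf_l+\sqrt d\,\Lambda\norm{Df}_1\Big),\qquad B:=C_3\beta^2 .
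\end{equation}
\end{lemma}

The last lemma is deterministic and takes the place of the RE property.

\begin{lemma}[Curvature at the estimator]\label{lem:curv}
Assume \eqref{eq:lower} and \eqref{eq:resp}. Let $\hth$ minimize \eqref{eq:row}, and put $h=\hth-\theta^*$, $R=B\sqrt d\Lambda/\tau$ and $\calB=\{l:\norm{h_l}_2>\beta\}$. Then
\[
T\norm{h}^2\lesssim\norm{h}_X^2+R(1+R)\,\tau\Big(\TV(h)+\sum_{\{l,l'\}\in\calE:\ l,l'\in\calB}\norm{\theta_l^*-\theta_{l'}^*}_1\Big).
\]
\end{lemma}

\paragraph{Putting everything together.} Work on the events of Lemmas~\ref{lem:noise}--\ref{lem:resp}. Let $h=\ha-a^*$ and
\[
\mathcal R:=\Big(\Xi(\tau)+\tau\frac{\sqrt{|\calS|}}{\kappa_\calS}\Big)\norm{h}_2+\tau\norm{(\Dt a^*)_{\calS^c}}_1 .
\]
Comparing \eqref{eq:vec} at $\ha$ and $a^*$ gives $\frac12\norm{Qh}_2^2\le\ip{Q^\top\eta}{h}+\tau(\norm{\Dt a^*}_1-\norm{\Dt\ha}_1)$. By the triangle inequality,
\[
\norm{\Dt a^*}_1-\norm{\Dt\ha}_1\le-\norm{\Dt h}_1+2\norm{(\Dt h)_\calS}_1+2\norm{(\Dt a^*)_{\calS^c}}_1 .
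\]
Together with \eqref{eq:Xi}, this yields $\norm{Qh}_2^2+\tau\norm{\Dt h}_1\le4\mathcal R$.

Let $\calB_i$ be the set $\calB$ for row $i$. Form $a'$ from $a^*$ by setting row $i$ of $A_l^*$ to zero whenever $l\notin\calB_i$. Every row of $A_l^*$ has norm at most $\beta$, so $\norm{a'}_2\le\norm{h}_2$. Summed over the rows, the last sum in Lemma~\ref{lem:curv} is at most
\[
\norm{(\Dt a')_\calS}_1+\norm{(\Dt a^*)_{\calS^c}}_1\le\mathcal R/\tau .
\]
Hence $T\norm{h}_2^2\lesssim(1+R)^2\mathcal R$. Since $R\asymp\beta^5\tau_*/\tau$, solving this quadratic inequality gives \eqref{eq:main}. \qed

\subsection{Proof of Lemma \ref{lem:noise}}
Fix $h\in\R^{md^2}$, with matrix blocks $H_l$, and let $Z=\ip{Q^\top\eta}{h}=\sum_{l,t}\ip{\eta_{l,t+1}}{H_lx_{l,t}}$. Successive conditioning gives $\E e^{2Z-2\norm{Qh}_2^2}=1$. By Cauchy--Schwarz, $\E e^Z\le(\E e^{2\norm{Qh}_2^2})^{1/2}$. The vector $Qh$ is Gaussian. The eigenvalues $\sigma_j$ of its covariance are at most $\beta^2\max_l\norm{H_l}_2^2$, and their sum is at most $\beta^2T\norm{h}_2^2$. If $\max_l\norm{H_l}_2\le1/(3\beta)$, then
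\[
\E e^Z\le\prod_j(1-4\sigma_j)^{-1/4}\le\exp(2\beta^2T\norm{h}_2^2).
\]
By rescaling and Chernoff's bound, for any fixed $h$, with probability at least $1-2e^{-x}$,
\begin{equation}\label{eq:bern}
|\ip{Q^\top\eta}{h}|\lesssim\beta\big(\sqrt{Tx}\,\norm{h}_2+x\max_l\norm{H_l}_2\big).
\end{equation}

Apply \eqref{eq:bern} to the columns of $\Dt^\dagger$, with $x\asymp L$. This gives $\norm{(\Dt^\dagger)^\top Q^\top\eta}_\infty\lesssim\beta\mu\sqrt{L(T+L)}$. Next apply it to $H_l=e_iv^\top/\sqrt m$, for $i\in[d]$ and $v$ in a $\frac12$-net of the unit sphere of size at most $5^d$. Taking $x\asymp d+\log(1/\delta)\le mT$, we find that each row contributes at most $C\beta^2Tx$ to $\norm{\Pt Q^\top\eta}_2^2$. Now \eqref{eq:split} gives \eqref{eq:Xi1}.

For \eqref{eq:Xi2}, let $\xi_l\in\R^{d^2}$ be the blocks of $Q^\top\eta$, and fix one tour. By \eqref{eq:bern} with $x\asymp L$, every interval $I$ of the tour satisfies $\norm{\sum_{l\in I}\xi_l}_\infty\lesssim\beta(\sqrt{|I|TL}+L)$. The constants in the three choices of $x$ can be taken so that the total failure probability is at most $\delta/3$.

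For a large constant $C'$, let
\[
n=\min\big\{m,\max\{1,\lfloor\tau^2/(C'\beta^2TL)\rfloor\}\big\}.
\]
If $\tau\ge\sqrt{2C'}\beta L$, then $nT\ge L/2$. Cut the tour into consecutive blocks $P$ with $n\le|P|<2n$, and let $\bar\xi_P$ be the mean of $\xi$ on $P$. Within a block, all partial sums of $\xi_l$, and hence of $\xi_l-\bar\xi_P$, have $\ell_\infty$ norm at most $C\beta\sqrt{nTL}$. If $n\ge2$, this is at most $\tau/4$. If $n=1$, the centered sums vanish. Summation by parts and Proposition~\ref{prop:tours} give
\[
\sum_P\sum_{l\in P}\ip{\xi_l-\bar\xi_P}{h_l}\le\tfrac\tau2\norm{\Dt h}_1\qquad\text{for all }h.
\]
Therefore $\Xi(\tau)^2\le\sum_P|P|\norm{\bar\xi_P}_2^2\lesssim\beta^2d^2TL\,m/n$. Finally, $m/n\le1+2C'\beta^2mTL/\tau^2$. \qed

\subsection{Proof of Lemma \ref{lem:lower}}
For an ordered set of nodes $U=(l_1,\dots,l_n)$, let $V_U(u)=\sum_{k=2}^n\norm{u_{l_k}-u_{l_{k-1}}}_1$.

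\begin{lemma}\label{lem:ordered}
There is a constant $C_0\ge1$ with the following property. Fix $U$ and $\ell,x\ge1$. On an event of probability at least $1-2de^{-x}$, determined by $(X_l)_{l\in U}$, every field $u$ and every $0\le M\le\min_{l\in U}\norm{u_l}_2$ satisfy
\[
nTM^2\le C_0\Big[\norm{u}_{X,U}^2+\beta^2\ell\norm{u_{l_1}}_1^2+\beta^2\log(end)V_U(u)^2+M^2(de^{-\ell}+x)\Big].
\]
\end{lemma}
\begin{proof}
By homogeneity, take $M=1$. Put $\ell_1=\ell$, $\ell_k=\log(end)$ for $k\ge2$, and $q_k=\beta^{-1}\sqrt{\ell_k/(nT+x)}$. Parametrize fields on $U$ by $w=(w_1,\dots,w_n)\in(\R^d)^n$, and define
\[
u(w)_{l_k}=\sum_{j\le k}q_jw_j,\qquad H(w)=\sum_k\ell_k\norm{w_k}_1 .
\]

Given the past, $\ip{u_l}{x_{l,t}}$ is Gaussian with variance $\norm{u_l}_2^2$. Whatever its mean, the conditional expectation of $\exp(-\frac12\ip{u_l}{x_{l,t}}^2)$ is at most $(1+\norm{u_l}_2^2)^{-1/2}$. Thus every fixed field satisfies
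\[
\E\exp\Big(\frac T2\sum_{l\in U}\log(1+\norm{u_l}_2^2)-\frac12\norm{u}_{X,U}^2\Big)\le1 .
\]
Since $\sum_{j\in\mathbb Z}e^{-\ell_k|j|}\le\exp(4e^{-\ell_k})$, the sum of $e^{-H(w)}$ over integer arrays $w$ is at most $\exp(4de^{-\ell}+2)$. By Markov's inequality, with probability at least $1-e^{-x}$, all integer arrays satisfy
\begin{equation}\label{eq:lattice}
T\sum_{l\in U}\log(1+\norm{u(w)_l}_2^2)\le\norm{u(w)}_{X,U}^2+2H(w)+8de^{-\ell}+6x .
\end{equation}
By \eqref{eq:chi}, with probability at least $1-de^{-x}$ we also have $\sum_{l\in U}\norm{X_l^\top e_j}_2^2\le3\beta^2(nT+x)$ for all $j\in[d]$.

Fix data in both events, and write $u=u(w)$ on $U$ with $w$ real. Round the entries of $w$ independently and without bias to adjacent integers. Call the result $\widetilde w$, and put $\widetilde u=u(\widetilde w)$. The entry $\widetilde w_{kj}$ has mean absolute value $|w_{kj}|$ and variance at most $|w_{kj}|$. Averaging over the rounding, and using the choice of $q_k$, we get
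\[
\E H(\widetilde w)=H(w),\qquad\E\norm{\widetilde u}_{X,U}^2\le\norm{u}_{X,U}^2+3H(w),\qquad T\,\E\sum_{l\in U}\norm{\widetilde u_l-u_l}_2^2\le H(w).
\]
Since $\norm{u_l}_2\ge1$, we have
\[
1\le2\min\{\norm{\widetilde u_l}_2^2,1\}+2\norm{\widetilde u_l-u_l}_2^2\le3\log(1+\norm{\widetilde u_l}_2^2)+2\norm{\widetilde u_l-u_l}_2^2 .
\]
Sum over $U$, apply \eqref{eq:lattice} to $\widetilde w$, and average. This gives
\[
nT\le3\norm{u}_{X,U}^2+17H(w)+24de^{-\ell}+18x .
\]
Finally, $H(w)=\beta\sqrt{nT+x}\,\big(\sqrt\ell\norm{u_{l_1}}_1+\sqrt{\log(end)}\,V_U(u)\big)$, and the AM--GM inequality completes the proof.
\end{proof}

Given a field $u$, we use a tour whose length $W_0$ for the pseudometric $\varrho(u_l,u_{l'})$ satisfies $W_0\le10\mub W(u)$. This tour depends on $u$, so all events below are imposed on every tour.

\paragraph{The case $\tau_*=\tau_1$: good blocks.} Let $c_0=1/(8C_0)$, $C_1=40C_0$ and $n=\lceil C_1\beta^2d/T\rceil$. By \eqref{eq:size}, $n\le m$. Cut each tour into consecutive blocks $P$ with $n\le|P|<2n$. Call $P$ \emph{good} if the event of Lemma~\ref{lem:ordered} holds for $U=P$, $\ell=1$ and $x=2c_0|P|T$, and \emph{bad} otherwise. Since $c_0nT\ge5d$, a block is bad with probability at most $e^{-c_0nT}$. These events are independent along each tour.

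Let $P$ be good and let $W_P$ be its $\varrho$-length. We claim that
\begin{equation}\label{eq:good}
T\sum_{l\in P}\norm{u_l}_2^2\le8C_0\norm{u}_{X,P}^2+C\beta^3d\sqrt{\log(ed)}\,W_P .
\end{equation}
Let $M$ and $M'$ be the minimum and maximum of $\norm{u_l}_2$ on $P$. If $M'\le2M$, then $\norm{u_{l}}_1^2\le4dM^2$ on $P$. By the choice of $c_0$ and $C_1$, the second and fourth terms in Lemma~\ref{lem:ordered} can be absorbed, leaving
\begin{equation}\label{eq:good2}
|P|TM^2\le2C_0\norm{u}_{X,P}^2+2C_0\beta^2\log(e|P|d)V_P(u)^2 .
\end{equation}
For $n=1$ this proves \eqref{eq:good}. Now let $n\ge2$, so that $|P|T\le4C_1\beta^2d$. For nonnegative numbers, $a\le b+b'$ implies $a\le b+\sqrt{ab'}$. So the last term of \eqref{eq:good2} may be replaced by $C\beta^2\sqrt{d\log(e\beta d)}\,MV_P(u)$. By \eqref{eq:r2}, $MV_P(u)\le6\sqrt d\,W_P$, and \eqref{eq:good} follows. If instead $M'>2M$, then \eqref{eq:r1} gives $\frac34M'^2\le2W_P$. Hence $|P|TM'^2\lesssim\beta^2dW_P$, and \eqref{eq:good} holds again.

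\paragraph{The case $\tau_*=\tau_1$: bad blocks.} If $d\ge L$, then with probability at least $1-m^2e^{-5L}\ge1-\delta/3$ no block is bad. Summing \eqref{eq:good} then gives \eqref{eq:lower}.

Suppose $d<L$. A Bernoulli variable $Y$ with mean $p\le e^{-a}$ satisfies $\log\E e^{t(Y-p)}\le2t^2/a$ for all real $t$. Indeed, for $t\le a/2$ the left side is at most $p(e^t-1-t)\le\frac12t^2e^{-a/2}$, and for $t>a/2$ it is at most $t$. For a fixed tour, let $b\in\{0,1\}^m$ indicate the nodes in bad blocks. Since $\sum_P(\sum_{l\in P}w_l)^2\le2n\norm{w}_2^2$, Chernoff's bound gives
\[
\Prob\big(|\ip{b-\E b}{w}|>t\big)\le2\exp\Big(-\frac{c_0Tt^2}{16\norm{w}_2^2}\Big),\qquad w\in\R^m .
\]
Apply this to $w=\ones/m$ and to the columns of $D^\dagger$. By \eqref{eq:size}, with probability at least $1-\delta/3$, every tour satisfies
\[
|\ip{b-\E b}{\ones/m}|\le\tfrac18,\qquad\norm{(D^\dagger)^\top(b-\E b)}_\infty\lesssim\mu\sqrt{L/T}.
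\]
Let $f_l=\norm{u_l}_2^2$. We have $f=\ones\ones^\top f/m+D^\dagger Df$ and $\E b_l\le1/8$. Also $\norm{Df}_1\le2W(u)$ by \eqref{eq:r1}. Therefore
\[
T\ip{b}{f}\le\tfrac T4\norm{u}^2+C\mu\sqrt{TL}\,W(u).
\]
Add \eqref{eq:good} over the good blocks and absorb $\frac T4\norm{u}^2$. Since $\mu\sqrt{TL}\le\tau_1/\sqrt d$, this gives \eqref{eq:lower}.

\paragraph{The case $\tau_*=\tau_2$.} For a tour and a nonempty set $U$, let $r(U)$ be the number of maximal runs of $U$ along the tour. At most $m^{2r}$ sets have $r$ runs. Apply Lemma~\ref{lem:ordered} to every $U$, ordered by each tour, with $\ell=L$ and $x=6r(U)L$. The total failure probability is at most $2md\sum_{r\ge1}m^{2r}e^{-6rL}\le\delta/3$.

Given $u$, cut its tour greedily into intervals. The interval $I$ starting at node $k$ is the longest one with $V_I(u)\le H_I/2$, where $H_I:=\norm{u_k}_1$. On $I$ we then have $H_I/2\le\norm{u_l}_1\le3H_I/2$.

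Suppose $H_I>0$, and let $U_M=\{l\in I:M\le\norm{u_l}_2<2M\}$. This set is empty unless $H_I/(4\sqrt d)\le M\le3H_I/2$. Since $V_{U_M}(u)\le V_I(u)$, Lemma~\ref{lem:ordered} gives
\[
|U_M|TM^2\lesssim\norm{u}_{X,U_M}^2+\beta^2LH_I^2+LM^2r(U_M).
\]
Let $\crs(t)$ be the number of consecutive pairs in $I$ for which exactly one of the two norms $\norm{u_l}_2$ is at least $t$. Then $r(U_M)\le1+\crs(M)+\crs(2M)$ and $\int_0^\infty\crs(t)\,dt\le V_I(u)\le H_I/2$. Integrate the last display against $dM/M$ over the stated range of $M$. The left side becomes $\frac38T\sum_{l\in I}\norm{u_l}_2^2$, and we obtain
\begin{equation}\label{eq:interval}
T\sum_{l\in I}\norm{u_l}_2^2\lesssim\norm{u}_{X,I}^2+\beta^2L\log(ed)H_I^2 .
\end{equation}
This also holds when $H_I=0$.

If $I$ is not the last interval, the steps of the tour which start in $I$ have total $\ell_1$ size above $H_I/2$. By \eqref{eq:r2}, their $\varrho$-length is at least $H_I^2/(24L)$. For the last interval, \eqref{eq:r1} gives $H_I^2\le\min_l\norm{u_l}_1^2+2LW_0$. Hence
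\[
\sum_IH_I^2\le26LW_0+\frac dm\norm{u}^2 .
\]
Sum \eqref{eq:interval} over $I$. The term in $\norm{u}^2$ is absorbed because $mT\ge C\beta^2dL\log(ed)$, and \eqref{eq:lower} follows. \qed

\subsection{Proof of Lemma \ref{lem:resp}}
The vector $(X_l^\top\theta_l^*)_l$ is Gaussian with covariance at most $\beta^4I$, and $(\epsilon_l)_l$ is standard Gaussian. By \eqref{eq:chi} and a union bound, with probability at least $1-\delta/3$,
\[
\sum_{l\in I}\zeta_l\lesssim\beta^4(T|I|+L)
\]
for every row and every interval $I$ of every tour. For $I=[m]$ the term $L\le2mT$ can be dropped.

Given $f$, choose a tour of length at most $10\mub\norm{Df}_1$ for the pseudometric $|f_l-f_{l'}|$. Let $\crs(t)$ be the number of its steps with exactly one endpoint in $\{f>t\}$. The set $\{f>t\}$ is either $[m]$ or a union of at most $\crs(t)$ intervals. Thus
\[
\sum_l\zeta_lf_l=\int_0^\infty\sum_{l:f_l>t}\zeta_l\,dt\lesssim\beta^4\int_0^\infty\big(T|\{f>t\}|+L\crs(t)\big)\,dt\lesssim\beta^4\Big(T\sum_lf_l+\mub L\norm{Df}_1\Big).
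\]
It remains to note that $\mub L\le\tau_*\le\sqrt d\Lambda$. \qed

\subsection{Proof of Lemma \ref{lem:curv}}
Let $K=C_4B(1+R)$, with $C_4$ a large constant, and $K_1=8\sqrt dK$. On $\R^d$ define the norm
\[
N(\theta)=\norm{\theta}_1+\norm{\theta}_2/\sqrt d,\qquad\text{so that}\quad\norm{\theta}_1\le N(\theta)\le2\norm{\theta}_1 .
\]
Define also
\[
\chi(\theta)=\Big(1-\frac{K_1}{N(\theta)}\Big)_+,\qquad\omega(\theta)=\big(K_1^{1/L}N(\theta)^{1-1/L}-K_1\big)_+ ,
\]
and the maps $\sigma(\theta)=\chi(\theta)\theta$ and $\Phi(\theta)=\omega(\theta)\theta$. All four vanish where $N\le K_1$. For the $\ell_1$ norm, $\chi$ is $(2/K_1)$-Lipschitz and $\omega$ is $2$-Lipschitz. The map $\sigma$ extracts the large part of the estimator, and $\Phi$ is the test function.

\begin{lemma}[Edge inequality]\label{lem:edge}
The map $\sigma$ is $3$-Lipschitz for the $\ell_1$ norm. If $N(a),N(b)\le mK_1$ and $z$ is a subgradient of $\norm{\cdot}_1$ at $a-b$, then
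\[
\varrho(\sigma(a),\sigma(b))\le2e\ip{z}{\Phi(a)-\Phi(b)}+12K_1\norm{a-b}_1 .
\]
\end{lemma}
\begin{proof}
Let $v=a-b$ and $\theta=b+tv$ for $t\in[0,1]$. Primes denote derivatives in $t$, which exist almost everywhere. Where $N(\theta)\le K_1$, both $\sigma(\theta)'$ and $\Phi(\theta)'$ vanish almost everywhere. So consider $t$ with $N(\theta)>K_1$.

We have $\sigma(\theta)'=\chi v+\chi'\theta$ and $\norm{\chi'\theta}_1\le2K_1\norm{v}_1/N$. This gives the Lipschitz bound, and also
\begin{equation}\label{eq:e1}
\psi(\sigma(\theta),\sigma(\theta)')\le\psi(\theta,v)+6K_1\norm{v}_1 .
\end{equation}

Put $s_k=z_k\operatorname{sign}(\theta_k)\in[-1,1]$. Since $v_k=z_k|v_k|$, we have $(\norm{\theta}_1)'=\sum_ks_k|v_k|$ almost everywhere. Also $\ip{z}{\theta}=\sum_js_j|\theta_j|$. Hence
\[
\norm{\theta}_1\norm{v}_1+(\norm{\theta}_1)'\ip{z}{\theta}=\sum_{j,k}|\theta_j||v_k|(1+s_js_k)\ge2\sum_k|\theta_k||v_k| .
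\]
Here we kept only the terms $j=k$, using that $s_k^2=1$ when $\theta_kv_k\ne0$. Since $|\ip{z}{\theta}|\le\sqrt d\norm{\theta}_2$, we also have $|(\norm{\theta}_2)'\ip{z}{\theta}|/\sqrt d\le\sum_k|\theta_k||v_k|$. Together these give
\[
N\norm{v}_1+N'\ip{z}{\theta}\ge\sum_k|\theta_k||v_k|+\frac{\norm{\theta}_2}{\sqrt d}\norm{v}_1 .
\]
Let $\vartheta=(K_1/N)^{1/L}$. By convexity $N\le mK_1$ on the segment, so $\vartheta\ge m^{-1/L}\ge1/e$. We have $\omega=\vartheta N-K_1$ and $\omega'=(1-1/L)\vartheta N'$. As $L\ge2$,
\begin{align*}
\ip{z}{\Phi(\theta)'}&=\Big(1-\frac1L\Big)\vartheta\big(N\norm{v}_1+N'\ip{z}{\theta}\big)+\frac{\vartheta N}{L}\norm{v}_1-K_1\norm{v}_1\\
&\ge\frac{\psi(\theta,v)}{2e}-K_1\norm{v}_1 .
\end{align*}
Combine this with \eqref{eq:e1} and integrate over $t$.
\end{proof}

\paragraph{Step 1 (a crude bound).} Taking $f=\ones$ in \eqref{eq:resp} gives $\sum_l\norm{y_l}_2^2\le2B^2mT$. Since $J(\hth)\le J(0)$, we get $\norm{\hth}_X^2\le8B^2mT$ and $\tau\TV(\hth)\le B^2mT$. By \eqref{eq:r0}, $W(\hth)\le3\sqrt d\norm{\hth}\TV(\hth)$. So \eqref{eq:lower} yields
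\[
\norm{\hth}^2\le8C_2B^2m+3RBm\norm{\hth}.
\]
For large $C_4$ this gives $\norm{\hth}\le mK$. Hence $N(\hth_l)\le mK_1$ for all $l$.

\paragraph{Step 2 (edges at large nodes).} Let $\calL=\{l:N(\hth_l)>K_1\}$. Let $V'$ be the sum of $\norm{\hth_l-\hth_{l'}}_1$ over the edges that meet $\calL$. For $l\in\calL$ we have $\norm{\hth_l}_1>4\sqrt dK$. Since $\norm{\theta^*_l}_2\le\beta\le K$, it follows that
\begin{equation}\label{eq:large}
\norm{h_l}_1>3\sqrt dK,\qquad\norm{h_l}_2\ge\tfrac34\norm{\hth_l}_2>3K .
\end{equation}
In particular $\calL\subseteq\calB$. If $l\in\calL$ and $l'\notin\calB$, then $\norm{h_l-h_{l'}}_1\ge2\sqrt d\beta\ge\norm{\theta_l^*-\theta_{l'}^*}_1$. Therefore
\begin{equation}\label{eq:Vprime}
V'\le2\TV(h)+\sum_{\{l,l'\}\in\calE:\ l,l'\in\calB}\norm{\theta_l^*-\theta_{l'}^*}_1 .
\end{equation}

Write $\omega_l=\omega(\hth_l)$ and $\chi_l=\chi(\hth_l)$. They vanish outside $\calL$, and $\omega_l\le N(\hth_l)$. So \eqref{eq:large} gives $\omega_l\le\sqrt d\norm{h_l}_2^2/K$ and $\chi_l\le\norm{h_l}_2^2/K^2$. Applying \eqref{eq:resp} to $f=(\omega_l)$ and to $f=(\chi_l)$, we obtain
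\begin{align}
\sum_l\omega_l\zeta_l&\le B^2\sqrt d\Big(\frac{T\norm{h}^2}{K}+2\Lambda V'\Big),\label{eq:om}\\
\sum_l\chi_l\zeta_l&\le B^2\Big(\frac{T\norm{h}^2}{K^2}+\frac{2\sqrt d\Lambda V'}{K_1}\Big)\le\frac{T\norm{h}^2}{C_4^2}+\Lambda K_1V' .\label{eq:ch}
\end{align}

\paragraph{Step 3 (testing the optimality conditions).} There are subgradients $z_{ll'}$ of $\norm{\cdot}_1$ at $\hth_l-\hth_{l'}$ such that every field $\phi$ satisfies
\[
\tau\sum_{\{l,l'\}\in\calE}\ip{z_{ll'}}{\phi_l-\phi_{l'}}=\sum_l\ip{y_l-X_l^\top\hth_l}{X_l^\top\phi_l}.
\]
Take $\phi_l=\Phi(\hth_l)=\omega_l\hth_l$. Since $\ip{y-w}{w}\le\norm{y}_2^2/4$, the right side is at most $\frac12\sum_l\omega_l\zeta_l$.

Let $u_l=\sigma(\hth_l)$. Edges that miss $\calL$ contribute neither to $W(u)$ nor to the left side above. Lemma~\ref{lem:edge}, which applies by Step 1, therefore gives
\[
W(u)\le\frac e\tau\sum_l\omega_l\zeta_l+12K_1V' .
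\]
Now use \eqref{eq:om} and $B^2\sqrt d\Lambda/\tau=BR\le K/C_4$ to get
\begin{equation}\label{eq:Wu}
\Lambda W(u)\le\frac e{C_4}T\norm{h}^2+13\Lambda K_1V' .
\end{equation}

\paragraph{Step 4 (conclusion).} Write $h=u+g$, where $g_l=(1-\chi_l)\hth_l-\theta_l^*$. Then $\norm{g_l}_1\le2K_1$ and $\TV(g)\le\TV(h)+3V'$. By \eqref{eq:r0},
\[
W(g)\le6K_1(\TV(h)+3V').
\]
Moreover, $\norm{u}_X^2\le2\norm{h}_X^2+2\sum_l\chi_l\zeta_l$ and $\norm{g}_X^2\le2\norm{h}_X^2+2\norm{u}_X^2$. Apply \eqref{eq:lower} to $u$ and to $g$, and use \eqref{eq:ch} and \eqref{eq:Wu}. This gives
\[
T\norm{h}^2\le2T\norm{u}^2+2T\norm{g}^2\le C\norm{h}_X^2+C\Lambda K_1(\TV(h)+V')+\Big(\frac{12C_2}{C_4^2}+\frac{2e}{C_4}\Big)T\norm{h}^2 .
\]
For large $C_4$ the last term is absorbed. Since $\Lambda K_1=8C_4R(1+R)\tau$, the lemma follows from \eqref{eq:Vprime}. \qed

\appendix
\section{Proof of Theorem \ref{thm:lower}}\label{app:lower}
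The construction uses two facts. First, the penalty drives a node towards the coordinatewise median of its neighbors, and iterated medians of short vectors can be long. Second, the penalty is flat between two neighbors. The estimator can use these flat directions to fit the data exactly, and then nothing corrects the long vector.

\paragraph{The instance.} Write vectors of $\R^d$ as pairs, with a first part indexed by $\{1,2,3\}^p$ and a second part of dimension $d'=d-3^p$. Put
\[
K=\tfrac14(3/2)^{p/2},\qquad n=\lfloor d'/(256K^2)\rfloor,\qquad k=d^4,\qquad M=d^7 .
\]
Form a tree $\calT$ by joining the center $o$ of a star on $n$ vertices to the roots $r_+,r_-$ of two complete $6$-ary trees of depth $p$. Call the depth-$p$ vertices of these two trees \emph{terminals}, and their other vertices \emph{gates}. Label the six children of each gate $1,1,2,2,3,3$. For a vertex $v$ reached from $r_\pm$ through the labels $w_1,\dots,w_q$, set
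\[
I_v=\{j\in\{1,2,3\}^p:\ j_1\ne w_1,\dots,j_q\ne w_q\},\qquad\theta_v^\circ=\tfrac14\big(2^{-p/2}\ones_{I_v},\ \pm\ones/\sqrt{d'}\big).
\]
At terminals, $\norm{\theta_v^\circ}_2<1/2$. At both roots the first part is the same vector $z$, with $\norm{z}_2=K$. In every coordinate, at least four of the six children of a gate agree with that gate.

To build $G$, take $k$ disjoint copies of $\calT$. For each terminal $v$, form a clique $\calK_v$ on the $k$ copies of $v$ and $M-k$ new vertices. Then $d^7\le m\le d^8$. Let $A_l^*=e_1(\theta_l^*)^\top$, where $\theta_l^*$ equals $\theta_v^\circ$ on $\calK_v$, equals $(0,\pm\ones/(4\sqrt{d'}))$ at the gates of the tree rooted at $r_\pm$, and equals $0$ on the stars. Then
\[
V=\tfrac k2\big(6^p2^{p/2}+\sqrt{d'}\big)\in[k,k\sqrt d].
\]

\paragraph{The value of $\mu$.} Applying \eqref{eq:cut} to one star gives $\mu\gtrsim\sqrt n$. For the upper bound, let $\phi=D^\dagger e_j$, so that $\phi\perp\ones$ and $\norm{D\phi}_2\le1$. Let $\phi_0$ be the average of $\phi$ over the automorphisms which permute the copies of $\calT$ and the new vertices of each clique. Put $\phi_1=\phi-\phi_0$. Averaging is an orthogonal projection that commutes with $D^\top D$. Hence $\norm{D\phi_1}_2\le1$ and $\norm{D\phi_0}_2^2=\ip{\phi_0}{D^\top D\phi}=(D\phi_0)_j$.

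Every edge orbit has at least $k$ elements, so $k\norm{D\phi_0}_\infty^2\le\norm{D\phi_0}_2^2\le\norm{D\phi_0}_\infty$. As $G$ has diameter $O(p)$ and $\phi_0\perp\ones$, we get $\norm{\phi_0}_2\lesssim p\sqrt m/k\le p$.

The vector $\phi_1$ sums to zero on each clique, so its squared norm over all cliques is at most $1/M$. Each copy of $\calT$ has at most $2n$ vertices, all within distance $2p+2$ of a fixed terminal. Cauchy--Schwarz along these paths gives $\norm{\phi_1}_2^2\lesssim np$. Thus $\sqrt n\lesssim\mu\lesssim\sqrt{np}$. Since $\sqrt n\asymp(512/3)^{p/2}=d^{0.463\ldots}$, the stated bounds on $\mu$ follow.

\paragraph{The event.} Consider the first row, with $x_l=x_{l,1}$. Since $T=1$, the $x_l$ and $\epsilon_l$ are independent standard Gaussians. We claim that the following hold with probability tending to one as $p\to\infty$.
\begin{enumerate}
\item[(a)] For all $l$, $\norm{x_l}_\infty\le d$ and $|\epsilon_l|\le d$.
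\item[(b)] On each clique, $\frac M2I\preceq\sum_lx_lx_l^\top\preceq2MI$ and $\norm{\sum_l\epsilon_lx_l}_2\le2\sqrt{Md}$.
\item[(c)] The sum of $(y_l-\ip{x_l}{\theta_l^\circ})^2$ over all gates is at most $9^pk$.
\item[(d)] For each star there is $w$ with $\norm{w}_\infty\le1/(4\sqrt{d'})$ such that $\ip{x_l}{(z,w)}=y_l$ at all its vertices.
\end{enumerate}
Items (a) and (b) follow from Gaussian tail bounds, \eqref{eq:chi} and \eqref{eq:sv}. Item (c) follows from \eqref{eq:chi}, as there are at most $6^pk$ gates and each residual has variance at most $2K^2$.

For (d), let $Y\in\R^{n\times d'}$ contain the second parts of the $x_l$ of one star. By \eqref{eq:gordon} and duality, $Y$ maps the cube of radius $1/(4\sqrt{d'})$ onto a set containing the Euclidean ball of radius $\sqrt{d'}/8\ge2K\sqrt n$. The vector to be fitted has i.i.d.\ $\mathcal N(0,1+K^2)$ entries, so it lies in this ball. These two statements fail with probability at most $2e^{-cn}$, and a union bound over the $k$ stars proves (d).

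Extend $\theta^\circ$ to $G$ by using $(z,w)$ on each star and $\theta^*$ on the cliques. Fix $\tau\in[\mu,\sqrt d]$, so that $\tau\ge10^p$. Let $\hth$ minimize \eqref{eq:row}, and put $h=\hth-\theta^*$.

\paragraph{The cliques pin the terminals.} Fix a clique $\calK$. Let $\bar h$ be the mean of $h$ on it, and $E=\sum_{l\in\calK}\norm{h_l-\bar h}_1$. The variation of $h$ over the clique edges satisfies $\TV_\calK(h)\ge ME/2$. Let $t_l=8d^{-2}\ip{x_l}{\bar h}/\norm{\bar h}_2$, with $t_l=0$ if $\bar h=0$. Using $\frac12a^2\ge t_la-\frac12t_l^2$, then (a) and (b), we get
\[
\sum_{l\in\calK}\Big(\tfrac12\ip{x_l}{h_l}^2-\epsilon_l\ip{x_l}{h_l}\Big)\ge(4d^5-2d^4)\norm{\bar h}_2-2d^2E-64d^3 .
\]
The sum of $\norm{h_l}_1$ over the $k$ terminals in $\calK$ is at most $k\sqrt d\norm{\bar h}_2+E$. Since $\tau k\sqrt d\le d^5$ and $\tau M/2\ge2d^2+\tau$, it follows that
\[
\tfrac12\sum_{l\in\calK}(y_l-\ip{x_l}{\hth_l})^2+\tau\TV_\calK(\hth)\ge\tfrac12\sum_{l\in\calK}\epsilon_l^2+\tau\sum_{\text{terminals }l\in\calK}\norm{h_l}_1-64d^3 .
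\]
Let $f$ be $\hth$ with every terminal reset to its value under $\theta^\circ$. Each terminal has one tree edge, so this raises the variation on the trees by at most the sum of $\norm{h_l}_1$ over the terminals. Sum the last display over the $2\cdot6^p$ cliques, noting that $128\cdot6^pd^3\le k$. Then $J(\hth)\le J(\theta^\circ)$, together with (c) and (d), gives
\begin{equation}\label{eq:excess}
\sum_{\text{copies of }\calT}\big(\TV_\calT(f)-\TV_\calT(\theta^\circ)\big)\le\frac{k+9^pk/2}{\tau}\le\frac k2 .
\end{equation}

\paragraph{The gates transmit $z$.} Fix a copy of $\calT$, and let $\TV_v$ be the variation over the edges below a gate or terminal $v$. We claim that
\[
\TV_v(f)\ge\TV_v(\theta^\circ)+\norm{f_v-\theta_v^\circ}_1 .
\]
This is trivial at terminals. At a gate $v$ with children $v'$, induction and the triangle inequality give
\[
\TV_v(f)\ge\sum_{v'}\big(\TV_{v'}(\theta^\circ)+\norm{f_v-\theta^\circ_{v'}}_1\big)\ge\TV_v(\theta^\circ)+2\norm{f_v-\theta_v^\circ}_1 .
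\]
The last step holds because at least four of the six children agree with $\theta_v^\circ$ in each coordinate. This proves the claim.

Apply the claim at $r_+$ and $r_-$, and add the remaining edges. Writing $f^{(1)}$ for the first part of $f$, we obtain
\[
\TV_\calT(f)-\TV_\calT(\theta^\circ)\ge2\norm{f_o^{(1)}-z}_1+\sum_{l\in\text{star}}\norm{f_l-f_o}_1\ge\max_{l\in\text{star}}\norm{f_l^{(1)}-z}_1 .
\]
By \eqref{eq:excess}, the left side is at most $1$ for at least $k/2$ copies. On the stars of these copies, $\norm{\hth_l}_2\ge K-1$ while $\theta_l^*=0$. Therefore
\[
\norm{\ha-a^*}_2^2\ge\tfrac k2n(K-1)^2\gtrsim kd\ge\sqrt d\,V .
\]
This proves Theorem~\ref{thm:lower}. \qed

\section{Some technical tools}
If $g\in\R^n$ is centered Gaussian with covariance at most $\sigma^2I$, then \cite[Lemma 1]{LM00} gives
\begin{equation}\label{eq:chi}
\Prob\big(\norm{g}_2^2>\sigma^2(2n+3x)\big)\le e^{-x},\qquad x>0 .
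\end{equation}
Let $Y\in\R^{n\times n'}$, $n\le n'$, have i.i.d.\ standard Gaussian entries. By \cite[Corollary 5.35]{Ver12}, its singular values $\sigma_j(Y)$ satisfy
\begin{equation}\label{eq:sv}
\Prob\Big(\max_{j\le n}|\sigma_j(Y)-\sqrt{n'}|>\sqrt n+t\Big)\le2e^{-t^2/2}.
\end{equation}
Gordon's inequality \cite{Gor85} gives $\E\min_{\norm{v}_2=1}\norm{Y^\top v}_1\ge\sqrt{2/\pi}\,n'-\sqrt{nn'}$. This minimum is a $\sqrt{n'}$-Lipschitz function of $Y$. So for $n\le n'/25$, Gaussian concentration yields
\begin{equation}\label{eq:gordon}
\Prob\Big(\min_{\norm{v}_2=1}\norm{Y^\top v}_1<n'/2\Big)\le e^{-cn'} .
\end{equation}

\end{document}
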